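\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\rgr}{r.grade}
\DeclareMathOperator{\h}{ht}
\newcommand{\gd}{\operatorname{G-dim}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Linkage of modules and the dual of a free resolution}
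\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linkage of modules, Gorenstein dimension, Serre condition, local cohomology, reduced grade}

\begin{abstract}
A short proof is given of the theorem of Dibaei and Sadeghi that a horizontally linked module $M$ of finite Gorenstein dimension over a $d$-dimensional Cohen--Macaulay local ring satisfies $(S_k)$ if and only if $\H^i_\fm(\lambda M)=0$ for $d-k<i<d$. It consists of one dimension shift along the dual of a free resolution. Their theorems on depth and reduced grade are deduced from the same shift.
\end{abstract}

\maketitle

\section{Introduction}

Linkage, founded for varieties by Peskine and Szpiro \cite{PS}, was carried over to modules by Martsinkovsky and Strooker \cite{MS} by means of the operator $\lambda=\Omega\Tr$. For linked ideals of a Gorenstein local ring, Schenzel \cite[Theorem 4.1]{Sc} showed that the Serre conditions on one side are detected by local cohomology on the other. Dibaei and Sadeghi extended this to modules of finite Gorenstein dimension over Cohen--Macaulay local rings \cite[Theorem 4.2]{DS}. They also determined when the depth of a linked module equals the reduced grade of its link \cite[Theorem 2.7]{DS}. These are the two results announced in the abstract of \cite{DS}, and we reprove both in full.

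In section 2, we prove the extension of Schenzel's theorem (Theorem \ref{main}). The proof in \cite{DS} compares each of the two conditions with the vanishing of the modules $\Ext^i_R(\lambda M,R)$. It applies the Auslander--Bridger theorem on $k$-torsionfree modules twice, and passes between $R$ and a canonical module by theorems of Foxby and Yassemi. The later generalizations in \cite[Section 2]{DS2}, \cite[Section 5]{Sa1} and \cite[Theorem 3.3]{Sa2} also make this passage. We compare the two conditions instead with the number
$$\sigma(M)=\sup\{\,j+\dim\Ext^j_R(M,R)\mid j\geq1\,\}.$$
The Auslander--Bridger formula shows that $(S_k)$ means $\sigma(M)\leq d-k$, and a dimension shift shows that $\sigma(M)$ is the last degree below $d$ in which $\lambda M$ has nonzero local cohomology. Neither the theory of $k$-torsionfree modules nor the canonical module of $R$ and its Auslander class is needed.

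In section 3, the same shift is applied to a resolution of $\lambda M$, and it gives the theorem on the reduced grade (Theorem \ref{grade}). In section 4, it gives the depth formulas \cite[Theorems 3.3 and 3.4]{DS}. No result of \cite{DS} is used in any proof.

\medskip

In all that follows, $(R,\fm)$ is a commutative Noetherian local ring, the modules to which we apply $\H^i_\fm$ or $\Ext$ are finitely generated, and $(-)^*=\Hom_R(-,R)$. We use the conventions $\dim0=\sup\emptyset=-\infty$, $\depth0=\inf\emptyset=\infty$, and $\H^i_\fm=0$ for $i<0$.

Let $(P_\bullet,\partial_\bullet)$ be a resolution of $M$ by finitely generated free modules. For $j\geq1$, set
$$B^j=\im\partial_j^*\subseteq P_j^*,\qquad T^j=P_j^*/B^j,\qquad E^j=\ker\partial_{j+1}^*/B^j=\Ext^j_R(M,R).$$
By these definitions, there are exact sequences
\begin{gather}
0\longrightarrow B^j\longrightarrow P_j^*\longrightarrow T^j\longrightarrow0,\label{s1}\\
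0\longrightarrow E^j\longrightarrow T^j\longrightarrow B^{j+1}\longrightarrow0.\label{s2}
\end{gather}
Suppose that $P_\bullet$ is minimal. Then $T^1$ is the transpose $\Tr M$, and $B^1\subseteq\fm P_1^*$ is its first syzygy. Thus
$$\lambda M=\Omega\Tr M=B^1.$$

\begin{defn}[\cite{MS}]
The module $M$ is \emph{horizontally linked} if $M\cong\lambda^2M$. In particular, such a module embeds in a free module.
\end{defn}

\begin{defn}[\cite{AB}]
A module $G$ is \emph{totally reflexive} if $G\to G^{**}$ is bijective and $\Ext^j_R(G,R)=0=\Ext^j_R(G^*,R)$ for $j\geq1$. The \emph{Gorenstein dimension} $\gd_R(M)$ is the least length of a resolution of $M$ by totally reflexive modules.
\end{defn}

The only theorem on this dimension that we need is the Auslander--Bridger formula, in the following local form.

\begin{thm}[\cite{AB}; see {\cite[1.2.7, 1.3.2, 1.4.8]{C}}]\label{AB}
If $\gd_R(M)<\infty$ and $\fp\in\Supp M$, then
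$$\gd_{R_\fp}(M_\fp)=\sup\{j\geq0\mid\Ext^j_R(M,R)_\fp\neq0\}=\depth R_\fp-\depth M_\fp.$$
\end{thm}

For a nonzero module $X$, the least $i$ with $\H^i_\fm(X)\neq0$ is $\depth X$, and $\H^i_\fm(X)=0$ for $i>\dim X$ \cite[Theorem 3.5.7]{BH}. We also use the following standard form of the non-vanishing theorem, due to Sharp \cite{Sh} (see \cite[Section 11.3]{BS}). Its proof is recalled for completeness, and it is the one place where duality occurs.

\begin{lem}\label{nv}
If a module $T$ has a nonzero submodule $E$ of dimension $e$, then $\H^e_\fm(T)\neq0$.
\end{lem}
\begin{proof}
After completing, we may assume that $R$ is a quotient of a complete regular local ring $S$, of dimension $n$ say. Choose $\fq\in\Supp_SE$ with $\dim S/\fq=e$. Then $E_\fq\subseteq T_\fq$ is nonzero of finite length, so $T_\fq$ has depth zero and projective dimension $n-e$ over $S_\fq$. Hence $\Ext^{n-e}_S(T,S)\neq0$. By local duality \cite[Corollary 3.5.9]{BH}, the Matlis dual of this module is $\H^e_\fm(T)$.
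\end{proof}

\section{Local cohomology of the link and the Serre condition}

We begin with the dimension shift. The resolution $P_\bullet$ need not be minimal here, so the lemma may be applied after localizing.

\begin{lem}\label{shift}
Let $i<\depth R$ and $t\geq1$. If $\H^{i-j}_\fm(E^j)=0=\H^{i-j+1}_\fm(E^j)$ for $1\leq j<t$, then
$$\H^i_\fm(B^1)\cong\H^{i-t}_\fm(T^t).$$
\end{lem}
\begin{proof}
Free modules have no local cohomology in degrees at most $i$. So \eqref{s1} and \eqref{s2}, used alternately, give
$$\H^i_\fm(B^1)\cong\H^{i-1}_\fm(T^1)\cong\H^{i-1}_\fm(B^2)\cong\H^{i-2}_\fm(T^2)\cong\cdots\cong\H^{i-t}_\fm(T^t).\qedhere$$
\end{proof}

The hypothesis on $E^j$ holds whenever $j+\dim E^j<i$. This is the reason for introducing $\sigma(M)$.

\begin{prop}\label{top}
If $\sigma(M)<\depth R$, then
$$\sup\{i<\depth R\mid\H^i_\fm(\lambda M)\neq0\}=\sigma(M).$$
\end{prop}
\begin{proof}
Take $P_\bullet$ minimal, so that $B^1=\lambda M$, and set $s=\sigma(M)$. If $s<i<\depth R$, then Lemma \ref{shift} applies for every $t$. Taking $t>i$ gives $\H^i_\fm(\lambda M)=0$.

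If $s\neq-\infty$, let $t\geq1$ be least with $t+\dim E^t=s$. Then Lemma \ref{shift} gives $\H^s_\fm(\lambda M)\cong\H^{s-t}_\fm(T^t)$. This is nonzero by Lemma \ref{nv}, because $T^t$ contains $E^t$, which has dimension $s-t$.
\end{proof}

The next lemma restates the Auslander--Bridger formula in terms of $\sigma(M)$.

\begin{lem}\label{serre}
Let $R$ be Cohen--Macaulay of dimension $d$, let $\gd_R(M)<\infty$, and let $k\geq0$. Then $\sigma(M)\leq d-k$ if and only if
\begin{equation}\label{Sk}
\depth M_\fp\geq\min\{k,\h\fp\}\quad\text{for all }\fp\in\Spec R.
\end{equation}
\end{lem}
\begin{proof}
Fix $\fp$ and set $h=\h\fp=\depth R_\fp=d-\dim R/\fp$. By Theorem \ref{AB}, either $\depth M_\fp\geq h$ and $E^j_\fp=0$ for all $j\geq1$, or $\depth M_\fp<h$ and the largest $j$ with $E^j_\fp\neq0$ is $h-\depth M_\fp$. In both cases, $\depth M_\fp\geq\min\{k,h\}$ if and only if $j\leq h-k$ for every $j\geq1$ with $E^j_\fp\neq0$. The last inequality reads $j+\dim R/\fp\leq d-k$. Now let $\fp$ vary.
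\end{proof}

Recall that $M$ satisfies $(S_k)$ if $\depth M_\fp\geq\min\{k,\dim M_\fp\}$ for all $\fp\in\Supp M$. The main theorem is now immediate.

\begin{thm}[{\cite[Theorem 4.2]{DS}}]\label{main}
Let $R$ be Cohen--Macaulay of dimension $d$, and let $M$ be a horizontally linked module of finite Gorenstein dimension. For each $k\geq0$, the following are equivalent.
\begin{itemize}
\item[(i)] $M$ satisfies $(S_k)$.
\item[(ii)] $\H^i_\fm(\lambda M)=0$ for $d-k<i<d$.
\end{itemize}
\end{thm}
\begin{proof}
As $M$ embeds in a free module, $\dim M_\fp=\h\fp$ for all $\fp\in\Supp M$, so (i) is the condition \eqref{Sk}. For the same reason, \eqref{Sk} holds with $k=1$. Lemma \ref{serre} therefore shows that $\sigma(M)<d$, and that (i) is equivalent to $\sigma(M)\leq d-k$. By Proposition \ref{top}, this inequality is equivalent to (ii).
\end{proof}

\begin{rem}
The ingredients have the following sources. The sequences \eqref{s1} and \eqref{s2} go back to \cite{AB}, and Lemma \ref{serre} is the grade criterion of \cite[Theorem 4.25]{AB}. When the $E^j$ have finite length, the shift of Lemma \ref{shift} is carried out in the proof of \cite[Theorem 4.4]{DS}. Over a Gorenstein ring the $E^j$ are the deficiency modules of $M$, and the idea of reading $(S_k)$ from their dimensions is Schenzel's \cite{Sc}. Proposition \ref{top} may be seen as a case of the vanishing and non-vanishing theorems for complexes (cf.\ \cite{F}), applied to a truncation of $P_\bullet^*$. The simplification offered here is that the shift can be run with Ext modules of any dimension, and that it then proves Theorem \ref{main} directly.
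\end{rem}

\section{Depth and the reduced grade of the link}

In this section $R$ need not be Cohen--Macaulay. The \emph{reduced grade} of a module $N$ is $\rgr(N)=\inf\{j\geq1\mid\Ext^j_R(N,R)\neq0\}$. We write $\syz(M)$ for the supremum of those $n$ for which $M$ is the $n$th syzygy in some minimal free resolution, and we set
$$X(M)=\{\fp\in\Spec R\mid M_\fp\text{ is not totally reflexive over }R_\fp\}.$$
A more general form of the description of associated primes below was obtained by Tsuchiya \cite[Theorem 3.1]{T}, by chasing depths along the dual complex. In our setting it follows from Lemma \ref{shift}.

\begin{prop}\label{min}
Let $M$ be horizontally linked with $0<\gd_R(M)<\infty$, and set $t=\rgr(\lambda M)$. Then $t$ is finite and
$$\syz(M)=t=\min\{\depth M_\fp\mid\fp\in X(M)\}.$$
The primes attaining the minimum are exactly the associated primes of $\Ext^t_R(\lambda M,R)$.
\end{prop}
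\begin{proof}
Form $B^j$, $T^j$ and $E^j$ from the minimal free resolution $P_\bullet$ of $\lambda M$. Then $B^1=\lambda^2M\cong M$, and $E^j=0$ for $1\leq j<t$.

Let $\fp\in X(M)$. By Theorem \ref{AB}, $\depth M_\fp<\depth R_\fp$. Lemma \ref{shift} over $R_\fp$ gives $\H^i_{\fp R_\fp}(M_\fp)\cong\H^{-1}_{\fp R_\fp}(T^{i+1}_\fp)=0$ for $0\leq i<\min\{t,\depth R_\fp\}$. Hence
$$t\leq\depth M_\fp<\depth R_\fp.$$
In particular $t$ is finite, as $\fm\in X(M)$. The same lemma now gives
$$\H^t_{\fp R_\fp}(M_\fp)\cong\H^0_{\fp R_\fp}(T^t_\fp)\cong\H^0_{\fp R_\fp}(E^t_\fp).$$
The second isomorphism comes from \eqref{s2}, since $B^{t+1}_\fp$ lies in a free module and $\depth R_\fp>0$. Thus $\depth M_\fp=t$ if and only if $\fp\in\Ass E^t$.

Next we check that the nonempty set $\Ass E^t$ lies in $X(M)$. If $Q\to M$ is the free cover of $M$, then $0\to M^*\to Q^*\to\lambda M\to0$ is exact. So $E^1\cong\coker(M\to M^{**})$, and $E^j\cong\Ext^{j-1}_R(M^*,R)$ for $j\geq2$. These modules vanish at every prime outside $X(M)$, as required.

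Finally, $0\to M\to P_1^*\to\cdots\to P_t^*\to T^t\to0$ is exact and is the start of a minimal free resolution of $T^t$, so $\syz(M)\geq t$. Conversely, if $M$ is an $n$th syzygy, then $\depth M_\fp\geq\min\{n,\depth R_\fp\}$ for all $\fp$. Taking $\fp\in\Ass E^t$ gives $n\leq t$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.7]{DS}}]\label{grade}
For a horizontally linked module $M$ with $0<\gd_R(M)<\infty$, the following are equivalent.
\begin{itemize}
\item[(i)] $\depth M=\syz(M)=\rgr(\lambda M)$.
\item[(ii)] $\fm\in\Ass\Ext^{\rgr(\lambda M)}_R(\lambda M,R)$.
\item[(iii)] $\depth M\leq\depth M_\fp$ for all $\fp\in X(M)$.
\end{itemize}
\end{thm}
\begin{proof}
We have $\fm\in X(M)$, and each condition says that $\fm$ attains the minimum in Proposition \ref{min}.
\end{proof}

\section{The depth formula for linked modules}

A module $M$ of finite Gorenstein dimension $n$ is called \emph{reduced G-perfect} if $\rgr(M)=n$. Such a module satisfies the hypothesis of the next theorem trivially, so the two depth formulas of \cite{DS} are proved together.

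\begin{thm}[{\cite[Theorems 3.3 and 3.4]{DS}}]\label{depth}
Let $R$ be Cohen--Macaulay of dimension $d$, and let $M$ have finite Gorenstein dimension $n\geq1$. Set $u=\depth\Ext^n_R(M,R)$, and assume that $\depth\Ext^j_R(M,R)>u+n-j+1$ for $0<j<n$. Then
$$\depth M+\depth\lambda M=d+u.$$
\end{thm}
\begin{proof}
Since $\depth M=d-n$, we must show that $\depth\lambda M=n+u$. Lemma \ref{serre} with $k=0$ gives $n+u\leq\sigma(M)\leq d$.

Take the minimal free resolution $P_\bullet$ of $M$. As $E^j=0$ for $j>n$, the sequence $0\to B^{n+1}\to P_{n+1}^*\to P_{n+2}^*\to\cdots$ is exact, so $\depth B^{n+1}\geq d$. For $i\leq n+u$ with $i<d$, Lemma \ref{shift} and \eqref{s2} therefore give
$$\H^i_\fm(\lambda M)\cong\H^{i-n}_\fm(T^n)\cong\H^{i-n}_\fm(E^n).$$
Hence $\depth\lambda M\geq n+u$, with equality if $n+u<d$. Equality also holds if $n+u=d$, because $M$ is not free and so $\lambda M\neq0$.
\end{proof}

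\end{document}
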